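\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{\emph{Claim}}

\newenvironment{proof}{{\noindent \textbf{\textit{Proof.}}}}
{\hfill $\Box$\vspace*{0.1in}}
\newenvironment{proofc}{{\noindent \textbf{\textit{Proof of Claim.}}}}
{\hfill $\Box$\vspace*{0.1in}}

\newcounter{tmptheorem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Acyclic $(\Delta+1)$-edge-colourings in graphs of logarithmic girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that every graph with maximum degree $\Delta\geq 4$ and girth at least $C\log\Delta$, where $C$ is an absolute constant, has an acyclic $(\Delta+1)$-edge-colouring. This determines the acyclic chromatic index of regular graphs of large girth. It also confirms the Acyclic Edge Colouring Conjecture for these graphs with a colour to spare; the conjectured bound $\Delta+2$ was known for girth of order $\Delta\log\Delta$. The colouring can be chosen so that every Kempe chain is a path of length polynomial in $\Delta$, and the Linear Arboricity Conjecture follows under the same girth condition.
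\end{abstract}

\section{Introduction}

Let $\phi$ be a \emph{$k$-edge-colouring} of a finite simple graph $G$, so that $\phi$ gives each edge one of the colours $1,\ldots,k$ and edges with a common end get distinct colours. For any two colours, each component of the subgraph formed by the edges of these colours is a path or an even cycle. Such a component is a \emph{Kempe chain}, and exchanging the two colours on it is a \emph{Kempe change}. We say that $\phi$ is \emph{acyclic} if all of its Kempe chains are paths. The \emph{acyclic chromatic index} $a'(G)$ is the least $k$ for which $G$ has an acyclic $k$-edge-colouring. We write $\Delta$ for the maximum degree of $G$, and logarithms are to base 2.

Vizing's Theorem provides an edge-colouring with $\Delta+1$ colours. Fiam\v{c}\'{\i}k, and later Alon, Sudakov and Zaks, proposed that one further colour is enough to remove all two-coloured cycles.

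\begin{conjecture}\label{conj:aecc}\emph{\cite{Fi, ASZ}}
Every graph $G$ satisfies $a'(G)\leq\Delta+2$.
\end{conjecture}

Alon, McDiarmid and Reed \cite{AMR} proved that $a'(G)=O(\Delta)$, and the constant has since been lowered several times (see e.g.\ \cite{EP}). More is known when $G$ has no short cycles. Cai, Perarnau, Reed and Watts \cite{CPRW} showed that $(1+\varepsilon)\Delta+O(1)$ colours suffice once the girth is large in terms of $\varepsilon$. For the exact bound of Conjecture \ref{conj:aecc}, the weakest girth condition that we know of in the literature is the following.

\begin{theorem}\label{thm:asz}\emph{\cite{ASZ}}
There is a constant $c$ such that every graph $G$ of girth at least $c\Delta\log\Delta$ satisfies $a'(G)\leq\Delta+2$.
\end{theorem}

The proof of Theorem \ref{thm:asz} starts from an arbitrary edge-colouring and spends one new colour on destroying its two-coloured cycles. It therefore gives $\Delta+1$ colours when $G$ is $\Delta$-edge-colourable, but there are regular graphs of arbitrarily large girth which are not. This leaves open whether the acyclic chromatic index of a regular graph of large girth is always $\Delta+1$, or is sometimes $\Delta+2$. Ne\v{s}et\v{r}il and Wormald \cite{NW} proved that it is $\Delta+1$ for almost all $\Delta$-regular graphs, and Andersen, M\'{a}\v{c}ajov\'{a} and Maz\'{a}k \cite{AMM} proved that it is 4 for every connected cubic graph other than $K_4$ and $K_{3,3}$. We answer the question for all larger degrees, and at the same time make the girth condition exponentially weaker.

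\newcounter{thmacyclic}
\setcounter{thmacyclic}{\value{theorem}}
\begin{theorem}\label{thm:acyclic}
If $G$ has maximum degree $\Delta\geq 4$ and girth at least $30000\log\Delta$, then $a'(G)\leq\Delta+1$. Equality holds if $G$ is regular.
\end{theorem}

We do not prove Conjecture \ref{conj:aecc} for graphs with short cycles, and we have made no effort to optimize constants. What we prove is in fact somewhat stronger than Theorem \ref{thm:acyclic}. Recall that a matching is \emph{induced} if no edge of the graph joins two of its edges.

\newcounter{thmshort}
\setcounter{thmshort}{\value{theorem}}
\begin{theorem}\label{thm:short}
If $G$ has maximum degree $\Delta\geq 4$ and girth at least $30000\log\Delta$, then $G$ has a $(\Delta+1)$-edge-colouring in which one colour class is an induced matching and every Kempe chain is a path with at most $\Delta^{302}$ vertices.
\end{theorem}

The next observation, which is well known (see \cite{ASZ}), shows that the number of colours cannot be lowered and that the girth condition cannot be omitted.

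\begin{proposition}\label{prop:lower}
If $G$ is $\Delta$-regular with $\Delta\geq2$, then $a'(G)\geq\Delta+1$. If $G=K_{2n}$ with $n\geq2$, then $a'(G)\geq\Delta+2$.
\end{proposition}

\begin{proof}
The union of two disjoint perfect matchings contains a cycle, so at most one class of an acyclic edge-colouring is a perfect matching. This gives the first statement. It also shows that $2n$ colours can cover at most $n+(2n-1)(n-1)<\binom{2n}{2}$ edges of $K_{2n}$.
\end{proof}

Our starting point is a device used by McDonald, Mohar and Scheide \cite{MMS} in their work on Kempe equivalence. When a Kempe change would run too far, they first give one edge of the chain a spare colour. This breaks the chain, and one piece can then be swapped on its own. For maximum degree four they also set a whole matching aside in the extra colour. We combine these two steps. We reserve colour $\Delta+1$ for a sparse matching which is chosen \emph{before} the other edges are coloured, and which is spread out so that a random alternating trail soon runs into it. The resulting pieces are swapped independently at random. A Kempe chain of the final colouring then behaves like a random walk, and it is far more likely to end at the matching than to close up.

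Several other ingredients are borrowed. Combining Petersen's 2-factor theorem with a sparse matching found by the Local Lemma is due to Alon \cite{Al}. Halving a graph by alternating along trails is Gabow's Euler partition \cite{Ga}. Keeping such trails short, so that the halving is local, is familiar from distributed algorithms (see e.g.\ \cite{GHKMSU}), as is the comparison of a local procedure on a graph of large girth with the same procedure on a tree.

\section{Proofs of Theorems \ref{thm:acyclic} and \ref{thm:short}}

Throughout this section $\Delta\geq4$, and
\[
R=\lceil 100\log\Delta\rceil,\qquad \ell=8^R,\qquad g=250R.
\]
Thus $R\geq200$, $\Delta\leq 2^{R/100}$, $\ell\leq\Delta^{302}$ and $g\leq30000\log\Delta$. In Lemmas \ref{lem:petersen}--\ref{lem:main}, $G$ is a $\Delta$-regular graph of girth at least $g$.

We use the Local Lemma in the following form. It follows from the general form (see \cite{AS}) by giving each event $B$ the weight $2\PP(B)$.

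\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by a set of variables from a family of independent random variables. Suppose that for every event $A$, the sum of $\PP(B)$ over all events $B$ which share a variable with $A$, including $A$ itself, is at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

We regard each edge as consisting of two \emph{half-edges}, one at each end. Given a set $M\subseteq E(G)$, the edges of $M$ and their halves are called \emph{cut}. A \emph{$d$-factor relative to $M$} is a set of half-edges which contains exactly $d$ half-edges at every vertex, and which contains both halves or neither half of every uncut edge. The two halves of a cut edge are unrelated. A 2-factor is \emph{short} if, in the spanning subgraph formed by its uncut edges, every component is a path with at most $\ell$ vertices. When $M$ is enlarged, factors remain factors and short 2-factors remain short.

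The distance between two edges is the least distance between an end of one and an end of the other. A set of edges is \emph{$s$-separated} if any two of its members are at distance at least $s$. So a 2-separated set is an induced matching. Our aim is to find such a set $M$, and a partition of the half-edges into $\Delta$ 1-factors relative to $M$ whose pairwise unions are short. The first two lemmas supply factors to work with.

\begin{lemma}\label{lem:petersen}
Every $2k$-factor $F$ relative to a set $M$ can be partitioned into $k$ 2-factors relative to $M$.
\end{lemma}

\begin{proof}
Take two copies of the spanning subgraph formed by the uncut edges of $F$. For each cut half-edge of $F$, add an edge between the two copies of its vertex. The result is a $2k$-regular multigraph, which by Petersen's theorem (see \cite{LP}) is the union of $k$ edge-disjoint 2-regular spanning subgraphs. Their restrictions to the first copy give the partition.
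\end{proof}

\begin{lemma}\label{lem:fourfactor}
There is an 11-separated set $M$ such that $G$ has a 4-factor relative to $M$.
\end{lemma}

\begin{proof}
If $\Delta$ is even, take $M=\emptyset$ and apply Lemma \ref{lem:petersen}. If $\Delta$ is odd, it is enough to find a 1-factor relative to an 11-separated set, since Lemma \ref{lem:petersen} then applies to its complement.

By the Gallai--Edmonds theorem (see \cite{LP}), there is a set $A\subseteq V(G)$ such that the even components of $G-A$ have perfect matchings, the odd components are factor-critical, and $A$ can be matched to distinct odd components. The odd components that send at least $\Delta$ edges to $A$ can be matched to distinct vertices of $A$, by Hall's theorem. By the Mendelsohn--Dulmage theorem (see \cite{LP}), a single matching between $A$ and the odd components covers both $A$ and all of these components. Let $\mathcal K$ be the set of odd components that it leaves uncovered. Whichever vertex $v_K$ we choose in each $K\in\mathcal K$, deleting the chosen vertices from $G$ leaves a graph with a perfect matching.

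Each $K\in\mathcal K$ sends fewer than $\Delta$ edges to $A$. It has more than $\Delta$ vertices, as otherwise it would send at least $|K|(\Delta+1-|K|)\geq\Delta$ edges to $A$. So its average degree exceeds $\Delta-1\geq4$, and it has a subgraph of minimum degree at least 3. The girth condition now gives $|K|\geq 2^R$.

Fix $2^R$ vertices in each $K$, and choose $v_K$ uniformly among them, independently for different $K$. For each two fixed vertices that lie in different components and are at distance at most 12 in $G$, consider the event that both are chosen. It has probability $2^{-2R}$, and shares a variable with at most $2\cdot2^R\Delta^{13}$ such events. By Lemma \ref{lem:lll}, the vertices $v_K$ can be chosen pairwise at distance at least 13. Let $M$ consist of one edge at each $v_K$. Then $M$ is 11-separated. The halves of these edges at the vertices $v_K$, together with a perfect matching of the remaining vertices, form a 1-factor relative to $M$.
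\end{proof}

A \emph{system} relative to $M$ is a family $\cP$ of pairwise disjoint factors relative to $M$, each of which is a 1-factor or a 4-factor. A \emph{type} is an ordered pair $(X,Y)$ of members of $\cP$, possibly equal, at least one of which is a 4-factor. A \emph{route} of type $(X,Y)$ and length $t$ is a sequence $h_0,\ldots,h_t$ of half-edges such that
\begin{itemize}
\item $h_i\in X$ for even $i$, and $h_i\in Y$ for odd $i$; and
\item for $i<t$, the half-edge $h_i$ is uncut, and $h_{i+1}$ lies at the far end of the edge containing $h_i$ and is not the other half of that edge.
\end{itemize}
If $h_t$ is uncut, then the route can be extended in one, three or four ways, and in at least three ways whenever the next half-edge is to lie in a 4-factor. We say that $M$ \emph{intercepts} $\cP$ if, for every type $(X,Y)$ and every $h\in X$, some route of this type and of length at most $R$ starts with $h$ and ends with a cut half-edge.

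\begin{lemma}\label{lem:intercept}
Let $s\in\{2,5\}$, let $M$ be $(2s+1)$-separated, and let $\cP$ be a system relative to $M$. Then there is an $s$-separated set $M'\supseteq M$ which intercepts $\cP$.
\end{lemma}

\begin{proof}
Call an edge \emph{free} if its distance from every edge of $M$ is at least $s$. We first show that every path with 14 vertices contains a free edge. For $e\in M$, let $U_e$ be the set of vertices within distance $s-1$ of an end of $e$. Distinct sets $U_e$ are at distance at least 3 from one another. If the path has no free edge, then of any two consecutive vertices at least one lies in some $U_e$, and it must be the same $U_e$ throughout. Hence two vertices of $U_e$ are joined by a subpath of length between 11 and 13. They are also joined by a path of length at most $2s-1\leq9$, contradicting the girth condition.

Consider a type $(X,Y)$ and a half-edge $h\in X$ such that no route of this type and of length at most $R$ from $h$ ends with a cut half-edge. These routes form a tree in $G$. The number of them with length $R-12$ is at most $4^R$ and at least $3^{(R-13)/2}\geq2^{R/2}$. Extend each of these to length $R$, and select a free edge among the last 13 edges of the extension. This gives a set $S=S(X,Y,h)$ of free edges with $2^{R/2}\leq|S|\leq4^R$. It suffices to add to $M$ an $s$-separated set of free edges that meets every such set $S$.

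Mark each free edge independently with probability $p=\Delta^{-7}$. For an edge $e$, let $B(e)$ be the set of edges at distance less than $s$ from $e$, so that $|B(e)|\leq\Delta^6$. Add $e$ to $M$ if it is the only marked edge of $B(e)$. The added edges are $s$-separated, and each free edge is added with probability at least $p/2$. Each $B(e)$ meets $B(e')$ for at most $\Delta^{12}$ edges $e'$. Thus $S$ contains at least $|S|/\Delta^{12}$ edges $e$ whose sets $B(e)$ are pairwise disjoint, and the probability that no edge of $S$ is added is at most
\[
\exp\bigl(-2^{R/2}/(2\Delta^{19})\bigr)\leq\exp\bigl(-2^{R/4}\bigr).
\]
By following routes backwards, we see that an edge belongs to $S(X,Y,h)$ for at most $2\Delta^2(R+1)4^R$ triples $(X,Y,h)$. So the event above shares a variable with at most $4^R\Delta^{12}\cdot2\Delta^2(R+1)4^R\leq2^{5R}$ such events, and Lemma \ref{lem:lll} completes the proof.
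\end{proof}

The following lemma is the heart of the argument.

\begin{lemma}\label{lem:main}
Let $\cP$ be a system relative to $M$, and suppose that $M$ intercepts $\cP$. Then each 4-factor of $\cP$ can be partitioned into four 1-factors relative to $M$, so that the union of any one of these new 1-factors with any other new 1-factor, or with any 1-factor of $\cP$, is short.
\end{lemma}

\begin{proof}
Fix a linear order of the half-edges of $G$. The word ``first'' below refers to this order.

Suppose that the four half-edges of a 4-factor $H$ at each vertex have been divided into two pairs. Joining these pairs along the uncut edges decomposes $H$ into trails, which we call \emph{strands}. A strand is either closed or has two ends, which are cut half-edges. It is \emph{short} if it is not closed and consists of at most $\ell$ pairs. A 2-colouring of the half-edges of a strand is \emph{alternating} if the members of each pair differ and the two halves of each uncut edge agree. A strand that is not closed has exactly two alternating colourings, and one is obtained from the other by a swap.

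Give each vertex $v$ an independent random \emph{label}. For every 4-factor $H\in\cP$, the label specifies a uniformly random division of the four half-edges of $H$ at $v$ into two pairs, and two fair bits for each of these half-edges, all chosen independently. The labels determine a colouring of each $H$ in two rounds.
\begin{enumerate}[label=(\arabic*)]
\item Use the pairs given by the labels, and call the resulting strands \emph{strands of the first kind}. Give each short strand an alternating colouring with the \emph{hues} red and blue, the hue of its first end being decided by the first bit of that end. On any other strand, make the first member of each pair red and the second blue.
\item At each vertex, pair the two red half-edges and pair the two blue ones. Call the resulting strands \emph{strands of the second kind}. Colour them by the same rule with the \emph{shades} light and dark, using the second bits.
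\end{enumerate}
The \emph{colour} of a half-edge of $H$ consists of $H$, its hue and its shade. Each 1-factor of $\cP$ is given one colour of its own. There are at most $\Delta$ colours, and each appears exactly once at every vertex.

Now let $a$ and $b$ be distinct colours, at least one of which belongs to a 4-factor. Pair the half-edges coloured $a$ and $b$ at each vertex, and join these pairs along those uncut edges whose halves have the same colour. The paths and cycles so obtained are the \emph{strands of the third kind}. Such a strand is \emph{short} if it is a path with at most $\ell$ vertices.

If all strands of the first two kinds are short, then the halves of every uncut edge have the same colour, so the colour classes are 1-factors relative to $M$. It is therefore enough to find labels for which all strands of all three kinds are short.

Say that two vertices are \emph{linked} if they carry pairs that are at most $\ell$ steps apart on a common strand. This relation depends on the labels, and is reflexive and symmetric. A vertex carries at most $\Delta^2$ pairs of the three kinds, so it is linked to at most $\Delta^2(2\ell+1)\leq2^{4R}$ vertices. Hence, whatever the labels, at most $N:=2^{12R}$ vertices are within three links of any vertex. For $x\in V(G)$, let $D_x$ be the event that some vertex within five links of $x$ lies on a strand that is not short.

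\begin{claim}\label{claim:local}
It suffices to show that $\PP(D_x)\leq1/(4N^2)$ for every vertex $x$.
\end{claim}

\begin{proofc}
We define three tests at a vertex $v$. Each is a deterministic procedure that reads labels one at a time. The $i$th test follows every strand of the $i$th kind through $v$ for up to $\ell$ steps in each direction, and fails if one of these strands is not short. For $i\geq2$, it runs the $(i-1)$st test at every vertex it reaches, starting with $v$, and it fails at once if one of those tests fails.

This is well defined. If the first test passes at a vertex, then it has found the hues there, and so the pairs of the second kind. If the second test passes at a vertex, then it has found the colours there. Moreover, every uncut edge of $\cP$ at that vertex then has two halves of the same colour, so the strands of the third kind continue along these edges.

The third test at $v$ reads only vertices within three links of $v$. It fails if some strand through $v$ is not short. Conversely, if it fails, then some vertex within two links of $v$ lies on a strand that is not short.

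For each vertex $v$ and each possible failing run of the third test at $v$, take the event that the vertices read in this run have the labels read in this run. Each such event involves at most $N$ labels. For fixed $v$ these events are disjoint, and their union is the event that the test fails. Consequently, the sum of the probabilities of all events that involve the label of $x$ is the expected number of vertices $v$ at which the third test reads $x$ and fails. There are never more than $N$ such vertices, and there are none unless $D_x$ occurs. So this sum is at most $N\,\PP(D_x)\leq1/(4N)$. By Lemma \ref{lem:lll}, there are labels for which the third test passes at every vertex.
\end{proofc}

Fix a vertex $x$. Let $T$ be the universal covering tree of $G$, and let $o$ be a vertex of $T$ whose image in $G$ is $x$. Lift $M$, $\cP$ and the order of the half-edges to $T$, breaking ties in the order arbitrarily. Give the vertices of $T$ independent random labels, and colour $T$ in two rounds as above, with one change: a strand that is not short also receives an alternating colouring, selected by a new independent fair coin. All strands in $T$ are paths, possibly infinite, and every uncut edge of $\cP$ in $T$ has two halves of the same colour. Define links in $T$ as before, and consider the following events.
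\begin{itemize}
\item[$E_1$:] Some vertex within seven links of $o$ lies on a strand that is not short.
\item[$E_2$:] Two distinct vertices within eight links of $o$ have the same image in $G$.
\end{itemize}

\begin{claim}\label{claim:couple}
$\PP(D_x)\leq\PP(E_1)+\PP(E_2)$.
\end{claim}

\begin{proofc}
If the third test passes at a vertex, then it has traced all strands through that vertex, and so has found all vertices linked to it. Let $\cQ$ be the procedure that runs the third test at a starting vertex, then at all vertices linked to it, and so on up to five links, stopping at the first failure. If $D_x$ occurs, then $\cQ$ fails when started at $x$ in $G$.

Run $\cQ$ on $T$, starting at $o$. The tests only use colours of short strands, so they follow the strands of $T$ correctly and never consult the new coins. The procedure reads only vertices within eight links of $o$, and it can fail only if $E_1$ occurs. Each time it reads a new vertex, copy the label to the image of that vertex in $G$, and stop copying if that image already has a label. At the end, give fresh random labels to the remaining vertices of $G$. Each copied label is independent of those read before it, so the labels on $G$ have the correct distribution.

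If neither $E_1$ nor $E_2$ occurs, then $\cQ$ passes on $T$ and all labels it reads are copied. By induction on the kind, every strand it traces projects to a short strand of $G$ with the corresponding ends and colours. Hence $\cQ$ also passes on $G$, and $D_x$ does not occur.
\end{proofc}

From now on we work in $T$. The \emph{state} of a vertex consists of its pairs of the first kind and the colours of its half-edges. A state is \emph{admissible} if the four half-edges of each 4-factor receive its four colours, and the members of each pair of the first kind have different hues.

\begin{claim}\label{claim:uniform}
Let $T_0$ be a finite subtree of $T$. The states of the vertices of $T_0$ are uniformly distributed over all assignments of admissible states in which the halves of each uncut edge of $T_0$ agree in colour.
\end{claim}

\begin{proofc}
Different 4-factors are coloured independently, so consider one of them, say $H$. Let $T_0$ have $n$ vertices and $m$ uncut edges of $H$. A path in a tree meets a subtree in a connected set. So, however the half-edges are paired, the $2n$ pairs of $H$ at the vertices of $T_0$ lie on exactly $2n-m$ strands. Given all pairs of the first kind, the strands of the first kind receive independent uniformly random alternating colourings. Given the whole first round, the same is true of the strands of the second kind. Every assignment described in the claim therefore has probability $3^{-n}2^{-(2n-m)}2^{-(2n-m)}$ on $H$.
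\end{proofc}

We shall reveal states one vertex at a time, keeping the revealed set connected. Suppose that a strand enters an unrevealed vertex $w$ from a revealed vertex, along an uncut edge $e$. By Claim \ref{claim:uniform}, the state of $w$ is uniform among the admissible states that give $e$ its known colour. This set of states is invariant under any permutation of the half-edges of a 4-factor at $w$ that fixes the half of $e$. A strand of the first or second kind in $H$ runs along a route of type $(H,H)$, and a strand of the third kind with colours from $X$ and $Y$ runs along a route of type $(X,Y)$ or $(Y,X)$. We conclude the following.
\begin{equation}\label{eq:step}
\parbox{0.85\textwidth}{Given everything revealed so far, the strand leaves $w$ by a uniformly random one of the half-edges that extend its route.}
\end{equation}
Each of these half-edges is thus used with probability at least $1/4$, and with probability at most $1/3$ if it belongs to a 4-factor.

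An \emph{instruction} tells us to leave the current vertex by its $i$th half-edge, and to follow a strand through that half-edge for $j$ steps, where $1\leq j\leq\ell$. It names the kind of the strand and, for the third kind, its other colour. There are at most $\Delta(\Delta+2)\ell$ instructions. An \emph{itinerary} is a list of at most eight instructions, so the number of itineraries is at most $(2\Delta^2\ell)^8\leq2^{32R}$. An itinerary is \emph{feasible} if its instructions can be carried out in turn from $o$, and the resulting walk is a path. We can follow an itinerary by revealing the states along this walk in order.

For $t\leq8$, every vertex $y$ within $t$ links of $o$ is the end of a feasible itinerary with at most $t$ instructions. This follows by induction on $t$: if $y$ is linked to $y'$, then the path from $o$ to $y$ is an initial segment of the path from $o$ to $y'$, followed by a segment of the strand between $y'$ and $y$.

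\begin{claim}\label{claim:long}
$\PP(E_1)\leq2^{32R}\exp\bigl(-2^R/(4R)\bigr)$.
\end{claim}

\begin{proofc}
Suppose that a vertex $y$ within seven links of $o$ lies on a strand with more than $\ell$ vertices. The vertex of this strand nearest to $o$ lies on the path from $o$ to $y$, and from there the strand runs away from $o$ for at least $\ell/2$ steps in some direction. So there is a feasible itinerary whose last instruction has $j=\ell/2$.

Fix an itinerary with such a last instruction, and divide the steps of that instruction into blocks of $R+1$ steps. At the start of a block, the strand is about to leave by a known half-edge $h$. Since $M$ intercepts $\cP$, some route of the relevant type and of length at most $R$ leads from $h$ to a cut half-edge. By \eqref{eq:step}, the strand follows this route with conditional probability at least $4^{-R}$, and then it ends before the block is complete. There are at least $8^R/(4R)$ complete blocks. Hence the itinerary is feasible with probability at most $\exp(-2^R/(4R))$.
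\end{proofc}

\begin{claim}\label{claim:return}
$\PP(E_2)\leq2^{-34R}$.
\end{claim}

\begin{proofc}
Let $r=g/2-1$. Distinct vertices $y$ and $z$ of $T$ with the same image are at distance at least $g$. By symmetry, we may assume that the path from $o$ to $z$ has at least $r+1$ edges outside the path from $o$ to $y$.

Fix two itineraries, intended to lead to $y$ and to $z$. Follow the first one to its end $y$. Then follow the second until it arrives at a vertex $w$ with $r$ steps remaining. We need only consider the case where $w$ is not on the first path, so that the state of $w$ has not been revealed. Since $2r<g$, there is at most one non-backtracking walk of length $r$ in $G$ from the image of $w$ to the image of $y$. So all $r$ remaining steps are prescribed.

At most eight of these steps begin an instruction. The others form at most nine runs of consecutive steps, each along a single strand. Of any two consecutive steps along a strand, at least one uses a 4-factor. Hence, if the prescribed walk can be followed at all, at least $(r-17)/2\geq62R$ of its steps use a 4-factor and do not begin an instruction. By \eqref{eq:step}, the walk is followed with probability at most $3^{-62R}\leq2^{-98R}$. There are at most $2^{64R}$ choices for the two itineraries, and the claim follows.
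\end{proofc}

As $R\geq200$, Claims \ref{claim:couple}, \ref{claim:long} and \ref{claim:return} give $\PP(D_x)\leq2^{-24R-2}=1/(4N^2)$. By Claim \ref{claim:local}, this proves the lemma.
\end{proof}

To prove Theorem \ref{thm:short} we apply Lemma \ref{lem:main} twice. The first application is needed only because $\Delta$ may not be divisible by four.

\setcounter{tmptheorem}{\value{theorem}}
\setcounter{theorem}{\value{thmshort}}
\begin{theorem}
If $G$ has maximum degree $\Delta\geq 4$ and girth at least $30000\log\Delta$, then $G$ has a $(\Delta+1)$-edge-colouring in which one colour class is an induced matching and every Kempe chain is a path with at most $\Delta^{302}$ vertices.
\end{theorem}
\setcounter{theorem}{\value{tmptheorem}}

\begin{proof}
The conclusion passes to subgraphs, so we may replace $G$ by a $\Delta$-regular supergraph of girth at least $g$. Such a supergraph is obtained in the usual way. Let $d=\sum_v(\Delta-\deg(v))$, and take a $d$-regular graph $F$ of girth at least $g$ \cite{ES}. Replace each vertex of $F$ by a copy of $G$, and attach the edges of $F$ so as to bring every degree up to $\Delta$. A cycle that is not contained in one copy projects to a closed trail of $F$, and so has length at least $g$.

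By Lemma \ref{lem:fourfactor}, $G$ has a 4-factor $H$ relative to an 11-separated set $M_0$. By Lemma \ref{lem:intercept} with $s=5$, there is a 5-separated set $M_1\supseteq M_0$ that intercepts $\{H\}$. Lemma \ref{lem:main} partitions $H$ into four 1-factors relative to $M_1$ whose pairwise unions are short. Keep $t$ of them, where $0\leq t\leq3$ and $t\equiv\Delta\pmod 4$.

The half-edges of $G$ outside the retained 1-factors form a $(\Delta-t)$-factor relative to $M_1$. By Lemma \ref{lem:petersen}, it can be partitioned into 4-factors. Let $\cP$ consist of these 4-factors and the $t$ retained 1-factors. By Lemma \ref{lem:intercept} with $s=2$, there is an induced matching $M\supseteq M_1$ that intercepts $\cP$. Applying Lemma \ref{lem:main} to $\cP$, we obtain a partition of all half-edges into $\Delta$ 1-factors relative to $M$. The union of any two of them is short. For two retained 1-factors this was already true relative to $M_1$, and for all other pairs it is the conclusion of the lemma.

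Use colours $1,\ldots,\Delta$ on the uncut edges of the $\Delta$ 1-factors, and give colour $\Delta+1$ to the edges of $M$. This is an edge-colouring of $G$. A Kempe chain in two of the first $\Delta$ colours is a path with at most $\ell\leq\Delta^{302}$ vertices. Since $M$ is induced, a Kempe chain involving colour $\Delta+1$ contains at most one edge of $M$, and so is a path with at most three edges.
\end{proof}

Our first theorem is now immediate.

\setcounter{tmptheorem}{\value{theorem}}
\setcounter{theorem}{\value{thmacyclic}}
\begin{theorem}
If $G$ has maximum degree $\Delta\geq 4$ and girth at least $30000\log\Delta$, then $a'(G)\leq\Delta+1$. Equality holds if $G$ is regular.
\end{theorem}
\setcounter{theorem}{\value{tmptheorem}}

\begin{proof}
The colouring given by Theorem \ref{thm:short} is acyclic. For regular graphs, Proposition \ref{prop:lower} gives the matching lower bound.
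\end{proof}

\section{Linear arboricity}

A \emph{linear forest} is a graph whose components are paths. The Linear Arboricity Conjecture of Akiyama, Exoo and Harary \cite{AEH} asserts that the edges of every graph can be partitioned into $\lceil(\Delta+1)/2\rceil$ linear forests. Alon \cite{Al} proved this for regular graphs whose girth is at least a constant times $\Delta$, assuming a perfect matching when $\Delta$ is odd. Theorem \ref{thm:short} shows that logarithmic girth suffices, with no further assumption.

\begin{theorem}\label{thm:linear}
If $G$ has maximum degree $\Delta\geq4$ and girth at least $30000\log\Delta$, then its edges can be partitioned into $\lceil(\Delta+1)/2\rceil$ linear forests, in which every path has at most $\Delta^{302}$ vertices.
\end{theorem}

\begin{proof}
Group the $\Delta+1$ colours of Theorem \ref{thm:short} into pairs, leaving one colour on its own if $\Delta$ is even. The components of the subgraph formed by each group are Kempe chains or single edges.
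\end{proof}

The logarithm in these results comes from Claim \ref{claim:return}. A strand has only boundedly many choices at each step, while the probability that it returns must be polynomially small in $\Delta$. We do not know whether an absolute lower bound on the girth already implies $a'(G)\leq\Delta+1$.

\end{document}
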